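\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Ren}{\mathcal R}
\newcommand{\Co}{\mathcal C}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assu*}{Main assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Sharp local propagation of chaos\\
for $W^{-1,\infty}$ kernels of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N$ diffusive particles on the torus with a $W^{-1,\infty}$ interaction
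of any size, we prove that the relative entropy between the law of $k$
particles and its mean field limit is $O(k^2/N^2)$ on every bounded time
interval. This removes the weak interaction condition from a theorem of
S.~Wang. For divergence-free kernels, including the 2D viscous vortex model
at any positive viscosity, the bound is $O(e^{-rt}k^2/N^2)$ for all times and
every $r<8\pi^2$. The same estimates hold in every R\'enyi divergence of
finite order, and thus in $\chi^2$, when $k\le cN$. An explicit vortex flow
shows that the order $k^2/N^2$, the range of $r$ and the restriction on $k$
are optimal. The finite-horizon entropy bound is also proved for vortices
on the plane.
\end{abstract}

\section{Introduction and main results}

This paper concerns $N\ge2$ particles on the torus $\T^d=(\R/\mathbb Z)^d$
that evolve by
\begin{equation}\label{eq:ps}
\dd X^i_t=\frac1{N-1}\sum_{j\ne i}K(X^i_t-X^j_t)\dd t+\sqrt2\dd W^i_t,
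\qquad i\in[N]=\{1,\dots,N\},
\end{equation}
with independent Brownian motions $W^i$, and their mean field limit
\begin{equation}\label{eq:mf}
\partial_tm_t=\Delta m_t-\nabla\cdot\bigl((K\star m_t)m_t\bigr).
\end{equation}
The kernel $K$ is a bounded field plus a divergence-free field in
$\dot W^{-1,\infty}$. The guiding example is the \emph{2D viscous vortex
model}, in which $K$ is the periodization of
\begin{equation}\label{eq:bs}
\frac{\Gamma}{2\pi}\frac{x^\perp}{|x|^2},\qquad x^\perp=(-x_2,x_1),
\end{equation}
and \eqref{eq:mf} is the Navier--Stokes equation for the vorticity. As the
diffusion is normalized, large $|\Gamma|$ means small viscosity.

We take the law $m^N_t$ of the particles to be exchangeable and write
$m^{N,k}_t$ for its marginal on $k$ particles. The relative entropy, the
Fisher information and the R\'enyi divergence of order $p\in(1,\infty)$ are
\[
H(\mu|\nu)=\int\log\frac\mu\nu\dd\mu,\qquad
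I(\mu|\nu)=\int\Bigl|\nabla\log\frac\mu\nu\Bigr|^2\dd\mu,\qquad
\Ren_p(\mu|\nu)=\frac1{p-1}\log\int\Bigl(\frac\mu\nu\Bigr)^p\dd\nu .
\]
The $\chi^2$ divergence equals $e^{\Ren_2}-1$. Our object is the size of
\[
H^k_t=H\bigl(m^{N,k}_t\big|m_t^{\otimes k}\bigr),\qquad
\Ren^k_{p,t}=\Ren_p\bigl(m^{N,k}_t\big|m_t^{\otimes k}\bigr).
\]

Propagation of chaos (PoC) for vortices at every positive viscosity was
proved without a rate by Fournier, Hauray and Mischler \cite{FHM}. Jabin and
Z.~Wang \cite{JW} bounded $H^N_t$ for $W^{-1,\infty}$ kernels, which gives
$H^k_t=O(k/N)$. This was made uniform in time in \cite{GLBM} and carried to
the plane in \cite{FW1}. Lacker \cite{Lacker} discovered, through the BBGKY
hierarchy, that the true order for regular kernels is $k^2/N^2$; see
\cite{LLF} for uniform-in-time bounds and \cite{Han} for $L^q$ kernels with
$q>d$.

The closest work is that of S.~Wang \cite{Wang}, who brought Fisher
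informations into Lacker's hierarchy. For a singular part $\nabla\cdot V$ he
proved $H^k_t=O(k^2/N^2)$ \emph{provided that} $\|V\|_{L^\infty}<1$. In the
divergence-free case he obtained exponential decay at any rate below
$\min(\eta,8\pi^2(1-\|V\|_{L^\infty}))$, where $\eta$ is the decay rate of the
derivatives of $\log m_t$. He left open whether smallness is needed. Feng and
Z.~Wang \cite{FW2} extended the sharp order to the plane and to general
circulations, again for large viscosity only. In $\chi^2$, sharp rates are due
to Hess-Childs and Rowan \cite{HCR} for bounded kernels, while for vortices
\cite{Wang} gives $O(e^{Ck}/N^2)$ on a short time interval. See
\cite{BLBJS,DJ} for other $L^2$ estimates with singular kernels, and
\cite{Zhang} for sharp R\'enyi bounds at stationarity.

In this work we remove both the smallness condition and the short-time
restriction. In \cite{Wang} the singular term at level $n$ is estimated by
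$\|V\|_{L^\infty}\sqrt{I_nI_{n+1}}$, where $I_n$ is the Fisher information of
$n$ particles, so it competes with the dissipation $-I_n$. We show that
incompressibility improves this to
\[
C\sqrt{I_{n+1}(I_{n+1}-I_n)} .
\]
The increment $I_{n+1}-I_n$ is negligible after averaging over $n$ with
slowly decreasing weights, however large $C$ is. The estimate needs little
symmetry, so it also applies to tilted particle systems, and this yields the
R\'enyi bounds.

Several tools are borrowed. Summing the hierarchy against weights is an idea
of \cite{Wang}, and the link between Lacker's hierarchy and the Yule process
appears in \cite{LYZ}. The div-curl lemma is from \cite{CLMS}; its use for
divergence-free drifts is well known, see \cite{MV}. The variational formula
for $\Ren_p$ can be found in \cite{ACD}, and the expression of entropy as the
energy of a drift goes back to F\"ollmer, see \cite{Lehec}.

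The results are stated below. Section~\ref{sec:proof} proves the two main
theorems, using the ODE estimates of Section~\ref{sec:hier} and the technical
results of Section~\ref{sec:tools}. Section~\ref{sec:vortex} contains the
proofs that are specific to vortices.

\subsection*{Main results}

\begin{assu*}
We have $K=K_1+K_2$, where $K_2\in L^\infty$, $\nabla\cdot K_1=0$ and
$K_{1,\alpha}=\sum_\beta\partial_\beta V_{\beta\alpha}$ for a matrix field
$V\in L^\infty$. The probability density $m_0$ belongs to $W^{2,\infty}(\T^d)$
and $\inf m_0>0$.
\end{assu*}

By \emph{the data} we mean $d$, $\|V\|_{L^\infty}$, $\|K_2\|_{L^\infty}$,
$\|m_0\|_{W^{2,\infty}}$ and $\inf m_0$. As in \cite{Wang}, solutions are
limits of regularized ones. We apply the heat semigroup $e^{\sigma\Delta}$ to
$K$, $m_0$ and $m^N_0$, solve the smooth problems, and take for $(m^N_t,m_t)$
any weak limit, for all $t$, along a sequence $\sigma\to0$. Vortices do not
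collide \cite{Osada}, so in their case $m^N_t$ is the law of the solution of
\eqref{eq:ps}.

\begin{thm}[Entropic PoC]\label{thm:ent}
Under the main assumption, suppose that $H^k_0\le C_0k^2/N^2$ for all
$k\in[N]$. For every $T<\infty$ there is $C$, depending only on the data and
$T$, such that
\[
H^k_t\le C(C_0+t)\frac{k^2}{N^2},\qquad t\in[0,T],\ k\in[N].
\]
If $K_2=0$, then for every $r\in(0,8\pi^2)$ there is $C$, depending only on
the data and $r$, such that
\[
H^k_t\le C(C_0+1)e^{-rt}\frac{k^2}{N^2},\qquad t\ge0,\ k\in[N].
\]
\end{thm}

\begin{thm}[R\'enyi PoC]\label{thm:ren}
Under the main assumption, let $p\in(1,\infty)$ and $c_0\in(0,1]$. Suppose
that $\Ren^k_{p,0}\le C_0k^2/N^2$ for $k\le c_0N$ and that
$\Ren^N_{p,0}\le C_0N$. For every $T<\infty$ there are $c,C>0$, depending only
on the data, $p$, $c_0$, $C_0$ and $T$, such that
\[
\Ren^k_{p,t}\le C\frac{k^2}{N^2},\qquad t\in[0,T],\ k\le cN.
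\]
If $K_2=0$, then for every $r\in(0,8\pi^2)$ there are $c,C>0$, depending on
$r$ instead of $T$, such that
\[
\Ren^k_{p,t}\le Ce^{-rt}\frac{k^2}{N^2},\qquad t\ge0,\ k\le cN.
\]
\end{thm}

\begin{rem}
Both theorems apply to $m^N_0=m_0^{\otimes N}$, and to the vortex model for
every $\Gamma$ with $K_2=0$. Taking $p=2$ gives the same bounds for the
$\chi^2$ divergence.
\end{rem}

\begin{thm}[Optimality]\label{thm:opt}
Consider the vortex model on $\T^2$ with $\Gamma\ne0$,
$m_0(x)=1+\frac12\cos(2\pi x_1)$ and $m^N_0=m_0^{\otimes N}$.
\begin{enumerate}
\item There are $c,t_0>0$, depending only on $\Gamma$, such that
$H^k_t\ge ct^2k^2/N^2$ for $t\le t_0$ and $2\le k\le N$.
\item For every $N$ we have $\limsup_{t\to\infty}e^{8\pi^2t}H^1_t\ge1/32$.
Hence Theorem~\ref{thm:ent} is false for $r=8\pi^2$.
\item If $\Gamma$ is large enough, there are $t>0$ and $p<\infty$ with
$\liminf_{N\to\infty}\Ren^N_{p,t}/N>0$. Hence Theorem~\ref{thm:ren} is false
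in general for $k=N$.
\end{enumerate}
\end{thm}

The first assertion provides an example on the torus that saturates
$k^2/N^2$; the lack of one was pointed out in \cite{Wang}.

\begin{thm}[Vortices on the plane]\label{thm:plane}
Consider \eqref{eq:ps} on $\R^2$ with the kernel \eqref{eq:bs} and any
$\Gamma$. Let $m_t$ solve \eqref{eq:mf}, be smooth and positive for $t>0$, and
satisfy
\begin{equation}\label{eq:plane}
|\nabla\log m_t(x)|\le C_1(1+|x|),\qquad m_t(x)\le C_1e^{-|x|^2/C_1},
\qquad t\in[0,T].
\end{equation}
If $H^k_0\le C_0k^2/N^2$ for all $k\in[N]$, then $H^k_t\le C(C_0+t)k^2/N^2$
for all $t\in[0,T]$ and $k\in[N]$, where $C$ depends only on $\Gamma$, $C_1$
and $T$.
\end{thm}

Feng and Z.~Wang \cite{FW1} prove \eqref{eq:plane} on every bounded time
interval when $m_0\in W^{2,\infty}$ satisfies the same two bounds and
$|\nabla^2\log m_0|\le C(1+|x|^2)$.

\subsection*{Further remarks}

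\paragraph{The kernels covered.}
As observed in \cite{Wang}, every kernel with
$K,\nabla\cdot K\in\dot W^{-1,\infty}$ has a decomposition as in the main
assumption. The sharp order therefore holds in the whole class of \cite{JW}.
Every divergence-free kernel of our class reduces to the case $K_2=0$: we
absorb $K_2-\int K_2$ into $K_1$ and remove the constant $\int K_2$ by passing
to a moving frame. For general $K_2$ there is no uniform-in-time bound, as the
Kuramoto model shows \cite{LLF}.

\paragraph{Initial data in \boldmath$\chi^2$.}
The $L^2$ theorem of \cite{Wang} assumes
$\sum_jz^jD^j_0\le C_0N^{-2}(1-z)^{-3}$ for $z\in[0,1)$, where $D^j_0$ is the
initial $\chi^2$ divergence of $j$ particles. Take $z=1-1/(2k)$ and use that
$D^j_0$ increases with $j$. This gives $D^k_0\le32C_0k^2/N^2$ for $k\le N/2$
and $D^N_0\le16C_0N$. So Theorem~\ref{thm:ren} covers these initial data.

\paragraph{Limits of the result on the plane.}
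Theorem~\ref{thm:plane} concerns equal circulations and a finite horizon. We
do not prove a uniform-in-time estimate on $\R^2$.

\section{Proof of Theorems~\ref{thm:ent} and \ref{thm:ren}}\label{sec:proof}

\subsection{Setup and proof outline}

Regularization does not worsen the data. By the data processing inequality it
also preserves the hypotheses at time zero. Since $H$ and $\Ren_p$ are jointly
weakly lower semicontinuous, we may assume that $K$, $m_t$ and $m^N_t$ are
smooth and that the densities are positive.

We treat together the \emph{finite case} $T<\infty$ and the \emph{uniform
case} $K_2=0$, $T=\infty$. Set $\lambda=4\pi^2$. Constants $C$ never depend on
$k$, $N$, $t$ or the regularization. For a field $F(x,y)$ at time $s$ we write
\[
\bar F(x,y)=F(x,y)-\int F(x,z)\,m_s(\dd z),
\]
and we regard $K$ as the field $K(x-y)$. All that we need about $K$ and $m_s$
is in the next statement, which is proved in Section~\ref{sec:tools}.

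\begin{prop}\label{prop:split}
At each time $s$ there is a decomposition $K(x-y)=G(x,y)+U(x,y)$ into bounded
fields such that, for all smooth $f,g$ and all $\theta\in\R^d$,
\begin{align}
\Bigl|\int G(x,y)\cdot f(x)\nabla g(x)\,m_s(\dd x)\Bigr|
&\le\Lambda\|\nabla f\|_{L^2(m_s)}\|\nabla g\|_{L^2(m_s)}
&&\text{for all }y,\label{eq:G}\\
\int\exp\bigl(\theta\cdot\bar U(x,y)\bigr)\,m_s(\dd y)
&\le\exp\bigl(L(s)^2|\theta|^2/2\bigr)&&\text{for all }x.\label{eq:U}
\end{align}
Here $\Lambda=C$, while $L(s)=C$ in the finite case and
$L(s)=Ce^{-\lambda s}$ in the uniform case. Moreover
$I(\cdot|m_s^{\otimes n})\ge\rho(s)H(\cdot|m_s^{\otimes n})$ for all $n$,
where $1/C\le\rho(s)\le2\lambda$. In the uniform case
$\int_0^\infty(2\lambda-\rho)\le C$.
\end{prop}

To prove both theorems with one computation, we allow an additional drift. Fix
$k\in[N]$ and a finite time $t\le T$. Let $(\nu_s)_{s\le t}$ be smooth positive
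probability densities on $\T^{Nd}$, symmetric in $x^{k+1},\dots,x^N$, that
solve
\begin{equation}\label{eq:nu}
\partial_s\nu=\sum_i\Delta_i\nu-\sum_i\nabla_i\cdot\bigl((K^i+b^i)\nu\bigr),
\qquad K^i=\frac1{N-1}\sum_{j\ne i}K(x^i-x^j),
\end{equation}
for smooth fields $b^i(s,x^1,\dots,x^N)$. The particle system is the case
$b=0$, $\nu=m^N$. Let $(X^1,\dots,X^N)$ have law $\nu_s$, and let $\nu^n$ be
the law of its first $n$ components. Omitting the time variable, we put
\[
h_n=\frac{\nu^n}{m^{\otimes n}},\quad a^i_n=\nabla_i\log h_n,\quad
H_n=\Ex\log h_n,\quad I_n=\sum_{i\le n}\Ex|a^i_n|^2,\quad
\E=\frac14\sum_{i\le N}\Ex|b^i|^2 .
\]
For $n>N$ we set $H_n=H_N$ and $I_n=I_N$.

The marginal $\nu^n$ solves a Fokker--Planck equation whose drift is the
conditional expectation of $K^i+b^i$ given $X^1,\dots,X^n$. Differentiating
$H_n$ and using the symmetry, we find for $k\le n\le N$
\begin{equation}\label{eq:dH}
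\frac{\dd H_n}{\dd s}=-I_n+A+B+\sum_{i\le n}\Ex[a^i_n\cdot b^i],
\end{equation}
where the inner and outer interaction terms are
\[
A=\frac1{N-1}\sum_{i,j\le n,\ i\ne j}\Ex\bigl[a^i_n\cdot\bar K(X^i,X^j)\bigr],
\qquad
B=\frac{N-n}{N-1}\sum_{i\le n}\Ex\bigl[a^i_n\cdot\bar K(X^i,X^{n+1})\bigr].
\]
For $n=N$ the term $B$ is absent. The last term of \eqref{eq:dH} is at most
$2\sqrt{I_n\E}$. We write $A=A_G+A_U$ and $B=B_G+B_U$ according to
Proposition~\ref{prop:split}. We will see that $A_G$ vanishes and that $A_U$
and $B_U$ behave as for a bounded kernel. The main point is the bound on
$B_G$.

\subsection{Two lemmas on the interaction terms}

The first lemma turns the bilinear estimate \eqref{eq:G} into an estimate by
Fisher informations. The second collects standard consequences of
\eqref{eq:U}.

\begin{lem}\label{lem:G}
If \eqref{eq:G} holds, then for all $y$ and all smooth $h>0$ and $v$,
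\[
\Bigl|\int G(\cdot,y)\cdot\nabla v\;h\dd m\Bigr|
\le\Lambda\Bigl(\int|\nabla\log h|^2h\dd m\Bigr)^{1/2}
\Bigl(\int|\nabla v|^2h\dd m\Bigr)^{1/2}.
\]
\end{lem}

\begin{lem}\label{lem:U}
If \eqref{eq:U} holds, then for all probability measures $\mu$ of one
variable and $\mu'$ of $n$ variables, all $x$ and all $i\le n$,
\begin{gather*}
\Bigl|\int\bar U(x,y)\,\mu(\dd y)\Bigr|^2\le2L^2H(\mu|m),\\
\int\Bigl|\sum_{j\le n,\ j\ne i}\bar U(x^i,x^j)\Bigr|^2\dd\mu'
\le4d(n-1)L^2\bigl(1+H(\mu'|m^{\otimes n})\bigr).
\end{gather*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
For $\tau>0$, let $f$ and $g$ be the real and imaginary parts of the Madelung
wave function $\sqrt h\,e^{\mathrm iv/\tau}$. Then
\[
h\nabla v=\tau(f\nabla g-g\nabla f),\qquad
|\nabla f|^2+|\nabla g|^2=\tfrac14h|\nabla\log h|^2+\tau^{-2}h|\nabla v|^2 .
\]
Applying \eqref{eq:G} twice, we bound the left-hand side of the claim by
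\[
2\tau\Lambda\|\nabla f\|_{L^2(m)}\|\nabla g\|_{L^2(m)}
\le\Lambda\Bigl(\frac\tau4\int|\nabla\log h|^2h\dd m
+\frac1\tau\int|\nabla v|^2h\dd m\Bigr).
\]
It remains to minimize over $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
We use the Donsker--Varadhan inequality
$\int F\dd\mu\le H(\mu|m)+\log\int e^F\dd m$. The first claim follows by
taking $F=\theta\cdot\bar U(x,\cdot)$ and optimizing in $\theta$.

Next, suppose that a real random variable satisfies
$\Ex e^{\theta S}\le e^{w\theta^2/2}$ for all $\theta$. Integrating in
$\theta$ against a centered Gaussian of variance $a$ gives
\begin{equation}\label{eq:sq}
\Ex e^{aS^2/2}\le(1-aw)^{-1/2},\qquad 0\le a<1/w.
\end{equation}
Under $m^{\otimes n}$, each coordinate $S$ of $\sum_{j\ne i}\bar U(x^i,x^j)$
satisfies this hypothesis with $w=(n-1)L^2$, as one sees by conditioning on
$x^i$. So $e^{S^2/(4w)}$ has mean at most $\sqrt2$. Apply Donsker--Varadhan to
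$S^2/(4w)$ and sum over the $d$ coordinates.
\end{proof}

\subsection{Control of the inner interaction terms}

Taking $f=1$ in \eqref{eq:G} gives $\int G(\cdot,y)\cdot\nabla g\dd m=0$.
Since $a^i_n\nu^n=\nabla_ih_n\,m^{\otimes n}$, we obtain by integrating first
in $x^i$
\begin{equation}\label{eq:zero}
\Ex\bigl[a^i_n\cdot G(X^i,X^j)\bigr]=0,\qquad
\Ex\Bigl[a^i_n\cdot\int G(X^i,y)\,m(\dd y)\Bigr]=0
\end{equation}
for all distinct $i,j\le n\le N$; the second identity holds for every
$i\le n$. Hence $A_G=0$.

Let $\eps\in(0,1/6)$. Young's inequality and Lemma~\ref{lem:U} give
\[
A_U\le\eps I_n+\frac{dL^2n(n-1)}{\eps(N-1)^2}(1+H_n)
\le\eps I_n+\frac{2dL^2}{\eps}\frac{n^2}{N^2}(1+H_n).
\]

\subsection{Control of the outer interaction terms}

Let $k\le n<N$.

\subsubsection{The regular part \boldmath$B_U$}

We apply Lemma~\ref{lem:U} to the conditional law of $X^{n+1}$ given
$X^1,\dots,X^n$. By the chain rule, its entropy relative to $m$ has
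expectation $H_{n+1}-H_n$. Therefore
\[
B_U\le\sqrt{I_n}\sqrt{2L^2n(H_{n+1}-H_n)}
\le\eps I_n+\frac{L^2}{2\eps}\,n(H_{n+1}-H_n).
\]

\subsubsection{The singular part \boldmath$B_G$}

Differentiating $h_n=\int h_{n+1}\,m(\dd x^{n+1})$ in $x^i$, for $i\le n$,
shows that $a^i_n=\Ex[a^i_{n+1}\,|\,X^1,\dots,X^n]$. By orthogonality,
\begin{equation}\label{eq:mart}
\sum_{i\le n}\Ex|a^i_{n+1}-a^i_n|^2
=\sum_{i\le n}\Ex|a^i_{n+1}|^2-I_n\le I_{n+1}-I_n .
\end{equation}
Now use the second identity of \eqref{eq:zero} at level $n$ and the first at
level $n+1$. With $v=\log(h_{n+1}/h_n)$, they give
\begin{align*}
\Ex\bigl[a^i_n\cdot\bar G(X^i,X^{n+1})\bigr]
&=-\Ex\bigl[(a^i_{n+1}-a^i_n)\cdot G(X^i,X^{n+1})\bigr]\\
&=-\int G(x^i,x^{n+1})\cdot\nabla_iv\;h_{n+1}\dd m^{\otimes(n+1)} .
\end{align*}
We apply Lemma~\ref{lem:G} in the variable $x^i$, with $h=h_{n+1}$, and then
the Cauchy--Schwarz inequality in the other variables. The last integral is
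thus bounded in absolute value by
\[
\Lambda\bigl(\Ex|a^i_{n+1}|^2\bigr)^{1/2}
\bigl(\Ex|a^i_{n+1}-a^i_n|^2\bigr)^{1/2}.
\]
Summing over $i$ and using \eqref{eq:mart}, we reach the key estimate
\begin{equation}\label{eq:key}
|B_G|\le\Lambda\sqrt{I_{n+1}(I_{n+1}-I_n)}
\le\eps I_n+\Lambda_\eps(I_{n+1}-I_n),
\qquad\Lambda_\eps=\Lambda+\frac{\Lambda^2}{4\eps}.
\end{equation}

\subsection{Conclusion of the proof}

Set $M(s)=2dL(s)^2/\eps$. Inserting the above bounds into \eqref{eq:dH}, we
have for all $n\ge k$
\begin{equation}\label{eq:hier}
\begin{aligned}
\frac{\dd H_n}{\dd s}\le{}&-(1-3\eps)I_n+\Lambda_\eps(I_{n+1}-I_n)
+Mn(H_{n+1}-H_n)\\
&+M\frac{(n\wedge N)^2}{N^2}(1+H_n)+2\sqrt{I_n\E}.
\end{aligned}
\end{equation}
In the finite case we put $r=0$. In the uniform case we take $\eps$ so small
that $2\lambda(1-6\eps)\ge r$. In both cases Proposition~\ref{prop:split}
gives, for $0\le s\le t$,
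\begin{equation}\label{eq:coef}
\begin{gathered}
0\le H_n\le H_{n+1},\qquad\rho H_n\le I_n,\qquad0\le\rho\le2\lambda,\qquad
M\le C,\\
(1-6\eps)\int_s^t\rho\ge r(t-s)-C,\qquad
\int_0^te^{rs}M(s)\dd s\le C(t\wedge1).
\end{gathered}
\end{equation}
Theorem~\ref{thm:ent} now follows from Proposition~\ref{prop:ent} below,
applied with $\nu=m^N$ and $\E=0$.

For Theorem~\ref{thm:ren}, let $p'=p/(p-1)$ and require also
$\eps\le1/(24p)$. The Donsker--Varadhan inequality for the function
$(p-1)\log(P/Q)$ shows that any probability measures satisfy
\begin{equation}\label{eq:var}
H(\mu|Q)\le p'H(\mu|P)+\Ren_p(P|Q).
\end{equation}
We choose $\nu$ so that equality holds at time $t$. Put
$h=m^{N,k}_t/m_t^{\otimes k}$ and $\mathcal Z=\int h^p\dd m_t^{\otimes k}$,
and let $u>0$ solve
\[
\partial_su+\sum_i(\Delta_iu+K^i\cdot\nabla_iu)=0,\qquad
u_t=h(x^1,\dots,x^k)^{p-1}/\mathcal Z .
\]
The Doob transform $\nu_s=u_sm^N_s$ is a probability density, symmetric in
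$x^{k+1},\dots,x^N$. It solves \eqref{eq:nu} with $b^i=2\nabla_i\log u$.
Consequently
\[
\frac{\dd}{\dd s}H(\nu_s|m^N_s)
=\Ex\bigl[-|\nabla\log u|^2+b\cdot\nabla\log u\bigr]=\E .
\]
Write $\Co_0=H(\nu_0|m^N_0)$, $\Co=\Co_0+\int_0^t\E$ and
$J=\int\log h\dd\nu_t$. Then $\Co=H(\nu_t|m^N_t)=(p-1)J-\log\mathcal Z$. Since
$\nu^k_t=h^pm_t^{\otimes k}/\mathcal Z$, we also have
$H_k(t)=pJ-\log\mathcal Z$. It follows that
\[
\Ren^k_{p,t}=H_k(t)-p'\Co .
\]
At time zero, \eqref{eq:var} gives $H_n(0)\le p'\Co_0+\Ren^n_{p,0}$, because
relative entropy decreases on passing to marginals. So
Proposition~\ref{prop:ren} applies and yields
$\Ren^k_{p,t}\le Ce^{-rt}k^2/N^2$ for $k\le cN$.\qed

\section{ODE hierarchies}\label{sec:hier}

In this section $H_n$, $I_n$ and $\E$ are nonnegative functions on $[0,t]$
that satisfy \eqref{eq:hier} and \eqref{eq:coef}, with $H_n=H_N$ and $I_n=I_N$
for $n\ge N$. We may assume $\Lambda>0$. Constants depend on $\eps$,
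$\Lambda$ and the constants in \eqref{eq:coef}.

\subsection{Entropic hierarchy}

We average the levels against the negative binomial law
\[
w_n=\binom{n-1}{k-1}q^k(1-q)^{n-k}\quad(n\ge k),\qquad
q(s)=\frac{\eps}{\eps+\Lambda_\eps}\exp\Bigl(-\int_s^tM\Bigr),
\]
with $w_{k-1}=0$. By \eqref{eq:coef}, $q$ is bounded below by a constant
$q_*>0$. The mean of $w$ is $k/q$ and its variance is $k(1-q)/q^2$, so
\begin{equation}\label{eq:mom}
\sum_nw_nn^2\le2k^2/q_*^2 .
\end{equation}

\begin{lem}\label{lem:avg}
The averages $Z=\sum_nw_nH_n$ and $Y=\sum_nw_nI_n$ satisfy $Z\ge H_k$,
$Y\ge\rho Z$ and
\begin{equation}\label{eq:Z}
\frac{\dd Z}{\dd s}\le-(1-4\eps)Y+2\sqrt{Y\E}+CM\frac{k^2}{N^2}
+M\sum_nw_n\frac{(n\wedge N)^2}{N^2}H_n .
\end{equation}
\end{lem}

\begin{proof}
The first two claims are immediate from \eqref{eq:coef}. The weights obey
\[
(n-1)w_{n-1}=\frac{n-k}{1-q}\,w_n ,
\]
and this identity has two consequences. First, $w_{n-1}\le w_n/(1-q)$, whence
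\[
\Lambda_\eps\sum_nw_n(I_{n+1}-I_n)=\Lambda_\eps\sum_n(w_{n-1}-w_n)I_n
\le\frac{\Lambda_\eps q}{1-q}\,Y\le\eps Y .
\]
Second, $q\,\partial_qw_n=nw_n-(n-1)w_{n-1}$. As $\dd q/\!\dd s=Mq$, summation
by parts gives
\[
\sum_n\frac{\dd w_n}{\dd s}H_n=-M\sum_nw_nn(H_{n+1}-H_n).
\]
This cancels the third term on the right of \eqref{eq:hier}. We conclude with
\eqref{eq:mom} and $\sum_nw_n\sqrt{I_n}\le\sqrt Y$.
\end{proof}

\begin{prop}\label{prop:ent}
If $H_n(0)\le C_0n^2/N^2$ for $k\le n\le N$, then
\[
H_k(t)\le C(C_0+t\wedge1)e^{-rt}\frac{k^2}{N^2}+C\int_0^t\E .
\]
\end{prop}

\begin{proof}
By \eqref{eq:mom}, $Z(0)\le CC_0k^2/N^2$. The last term of \eqref{eq:Z} is at
most $MZ$, and $2\sqrt{Y\E}\le\eps Y+\E/\eps$. Hence
\[
\frac{\dd Z}{\dd s}\le\bigl(M-(1-5\eps)\rho\bigr)Z+CM\frac{k^2}{N^2}
+\frac\E\eps .
\]
By \eqref{eq:coef}, the integrating factor from $s$ to $t$ is at most
$Ce^{-r(t-s)}$. Gr\"onwall's lemma and the last bound in \eqref{eq:coef} give
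the claim.
\end{proof}

\subsection{R\'enyi hierarchy}

Here the coefficient of $\int\E$ must not exceed $p'$. This is possible
because the last term of \eqref{eq:Z} is small at the levels $n\ll N$, which
carry almost all the weight.

\begin{prop}\label{prop:ren}
Let $p>1$, $\eps\le1/(24p)$ and $\rho\ge\rho_*>0$. Suppose that, for some
$\Co_0\ge0$,
\[
H_n(0)\le p'\Co_0+C_0\frac{n^2}{N^2}\quad(k\le n\le c_0N),\qquad
H_N(0)\le p'\Co_0+C_0N .
\]
Set $\Co=\Co_0+\int_0^t\E$. There are $c,C>0$, depending also on $p$,
$\rho_*$, $c_0$, $C_0$ but not on $\Co$, such that for $k\le cN$
\[
H_k(t)\le p'\Co+Ce^{-rt}\frac{k^2}{N^2}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: The high levels.}
At $n=N$, \eqref{eq:hier} implies $\dd H_N/\!\dd s\le2\E+M(1+H_N)$. So
$H_N\le C(N+\Co)$ on $[0,t]$.

Fix $\delta\in(0,c_0]$ with $\delta^2M\le\eps\rho_*$, and let
$\omega=\sup_s\sum_{n>\delta N}w_n$. For $z=1+q/2$, the generating function of
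$w$ equals
\[
\Bigl(\frac{qz}{1-(1-q)z}\Bigr)^k=\Bigl(\frac{2+q}{1+q}\Bigr)^k\le2^k .
\]
Thus $\omega\le2^k(1+q_*/2)^{-\delta N}$. With
$c_1=\frac\delta2\log(1+q_*/2)$ and $k\le cN$, $c\le c_1$, we get
$\omega\le e^{-c_1N}$. In particular $N\omega\le C/N^2$. Also
$\omega\le e^{-c_1/c}$, because $1\le k\le cN$, so we can make $\omega$ as
small as we like by decreasing $c$.

The last term of \eqref{eq:Z} is at most
$M\delta^2Z+M\omega H_N\le\eps Y+M\omega H_N$. Therefore, for any function
$a(s)\in(0,1-5\eps)$,
\[
\frac{\dd Z}{\dd s}\le-(1-5\eps-a)\rho Z+\frac\E a
+CM\Bigl(\frac{k^2}{N^2}+\omega\Co\Bigr).
\]
Splitting the sum at $\delta N$ in the same way gives
$Z(0)\le p'\Co_0+Ck^2/N^2$.

\emph{Step 2: Choice of $a$.}
Let $\tau=(4p/\rho_*)\log(1/\eps)$. Take $a=1-1/(2p)$ for $s>t-\tau$, and
$a=\eps$ for $s\le t-\tau$. In both ranges $1-5\eps-a\ge1/(4p)$. The function
$\gamma(s)=\int_s^t(1-5\eps-a)\rho$ then satisfies
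\[
\gamma(s)\ge\frac{\rho_*(t-s)}{4p},\qquad\gamma(s)\ge r(t-s)-C,\qquad
\frac{e^{-\gamma(s)}}{a(s)}\le\frac{2p}{2p-1}.
\]
For $s\le t-\tau$, the third bound follows from the first, which gives
$e^{-\gamma(s)}\le\eps$. Integrating the inequality of Step~1 and using
\eqref{eq:coef}, we find
\[
Z(t)\le p'e^{-\rho_*t/(4p)}\Co_0+\frac{2p}{2p-1}\int_0^t\E
+C\omega(t\wedge1)\Co+Ce^{-rt}\frac{k^2}{N^2}.
\]
Now $2p/(2p-1)<p'$ and $1-e^{-\rho_*t/(4p)}\ge(t\wedge1)/C$. So for small
$\omega$ the first three terms add up to at most $p'\Co$.
\end{proof}

\section{Proof of Theorems~\ref{thm:opt} and \ref{thm:plane}}\label{sec:vortex}

\subsection{Lower bounds}

The periodic kernel is odd, satisfies $|K(x)|\le C/|x|$ near the origin, and
has Fourier coefficients
$\hat K(\xi)=-\mathrm i\Gamma\xi^\perp/(2\pi|\xi|^2)$ for $\xi\ne0$ and
$\hat K(0)=0$. The data of Theorem~\ref{thm:opt} generate the shear flow
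\[
m_t(x)=1+\tfrac12e^{-\lambda t}\cos(2\pi x_1).
\]
Let $\xi=(0,1)$ and $\zeta=(1,-1)$. For $x,y,z\in\T^2$ define
\begin{align*}
\phi(x,y)&=\cos2\pi(\xi\cdot x+\zeta\cdot y)
+\cos2\pi(\zeta\cdot x+\xi\cdot y),\\
\psi(x,y)&=K(x-y)\cdot\bigl(\nabla_1\phi(x,y)-\nabla_1\phi(y,x)\bigr),\\
\chi(x,y,z)&=K(x-z)\cdot\bigl(\nabla_1\phi(x,y)-\nabla_1\phi(z,y)\bigr),
\end{align*}
where $\nabla_1$ acts on the first argument. These functions are bounded, and
$\phi$, $\psi$ are symmetric. We evaluate them at the first two or three
particles. The Liouville equation, exchangeability and the oddness of $K$ give
\begin{equation}\label{eq:phi}
\frac{\dd}{\dd t}\Ex\phi=-3\lambda\,\Ex\phi+\frac1{N-1}\Ex\psi
+\frac{N-2}{N-1}\Ex\chi .
\end{equation}
The weak Liouville equation does pass to the limit $\sigma\to0$: the densities
are uniformly bounded by the maximum principle, and the kernels converge in
$L^1$.

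Both $\phi$ and $\chi$ have zero integral in $y_2$, and
$\iint\chi\dd x\dd z=0$ because $\int K=0$. Moreover
\begin{equation}\label{eq:psi}
\int\psi(x,y)\dd y
=\Gamma\Bigl(\frac{\xi\cdot\zeta^\perp}{|\zeta|^2}
+\frac{\zeta\cdot\xi^\perp}{|\xi|^2}\Bigr)\cos(2\pi x_1)
=-\frac\Gamma2\cos(2\pi x_1).
\end{equation}
Shifting both $x_1$ and $y_1$ by $1/2$ changes the sign of $\psi$, so $\psi$
is orthogonal to $\cos(2\pi x_1)\cos(2\pi y_1)$. We conclude that
\[
\int\phi\dd m_t^{\otimes2}=\int\chi\dd m_t^{\otimes3}=0,\qquad
\int\psi\dd m_t^{\otimes2}=-\frac\Gamma4e^{-\lambda t}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\emph{First assertion.}
Theorem~\ref{thm:ent} with $C_0=0$ and Pinsker's inequality give
$|\Ex\chi|+|\Ex\psi+\frac\Gamma4e^{-\lambda t}|\le C\sqrt t/N$ for $t\le1$.
As $\Ex\phi$ vanishes at time zero, \eqref{eq:phi} implies
$|\Ex\phi|\ge|\Gamma|t/(8N)$ for $t\le t_0$, if $t_0$ is small. Expand the
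cosines in $\phi$ into four products. We find functions $f,g$, bounded by $1$
and centered under $m_t$, such that
\[
\Ex\bigl[f(X^1_t)g(X^2_t)\bigr]\ge\beta:=\frac{|\Gamma|t}{32N}.
\]
Let $j=\lfloor k/2\rfloor$, $S=\sum_{i\le j}f(x^i)$ and
$S'=\sum_{j<i\le2j}g(x^i)$. Under $m_t^{\otimes k}$ these sums are
independent. For $0\le\theta j\le1/2$, Hoeffding's lemma and \eqref{eq:sq}
give
\[
\int e^{\theta SS'}\dd m_t^{\otimes k}
\le\int e^{\theta^2jS^2/2}\dd m_t^{\otimes k}
\le(1-\theta^2j^2)^{-1/2}\le e^{\theta^2j^2}.
\]
Hence $H^k_t\ge\theta j^2\beta-\theta^2j^2$ by Donsker--Varadhan. The choice
$\theta=\beta/2$ is admissible for small $t_0$, and it gives
$H^k_t\ge j^2\beta^2/4$.

\emph{Second assertion.}
Fix $N$ and let $f_t=e^{\lambda t}(m^N_t-1)$. Let $f_t^\perp$ be its
projection on the Fourier modes of $\T^{2N}$ of squared length at least $2$.
The $N$-particle drift is divergence-free, so the regularized solutions
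satisfy
\[
\frac12\frac{\dd}{\dd t}\|f_t\|_{L^2}^2
=\lambda\|f_t\|_{L^2}^2-\|\nabla f_t\|_{L^2}^2
\le-\lambda\|f_t^\perp\|_{L^2}^2 .
\]
Thus $\sup_t\|f_t\|_{L^2}$ and $\int_0^\infty\|f_t^\perp\|_{L^2}^2\dd t$ are
finite, and this survives the limit.

The modes of length at most $1$ are functions of a single particle. The
functions $\phi$, $\chi$ and
$\psi+\frac\Gamma2(\cos2\pi x_1+\cos2\pi y_1)$ are orthogonal to all such
functions, by \eqref{eq:psi} and the line preceding it. With
$\alpha(t)=e^{\lambda t}\int\cos(2\pi x_1)\dd m^{N,1}_t$, equation
\eqref{eq:phi} therefore becomes
\[
\frac{\dd}{\dd t}\int f_t\phi
=-\frac{\Gamma}{N-1}\alpha(t)+O\bigl(\|f_t^\perp\|_{L^2}\bigr).
\]
It follows that $\int_0^t\alpha=O(\sqrt t)$ as $t\to\infty$, so
$\liminf\alpha\le0$. On the other hand
$e^{\lambda t}\int\cos(2\pi x_1)\dd m_t=1/4$. Hence
$\limsup e^{\lambda t}\|m^{N,1}_t-m_t\|_{L^1}\ge1/4$, and Pinsker's inequality
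gives the claim.

\emph{Third assertion.}
Let $f=\cos(2\pi\xi\cdot x)-\cos(2\pi\zeta\cdot x)$ and $\mu_0=m_0+f/8$, so
that $\mu_0\ge1/4$. Let $\mu_t$ be the solution of \eqref{eq:mf} issued from
$\mu_0$. The formula for $\hat K$ gives
$\int f\,(K\star f)_1\dd x_2=\frac\Gamma{8\pi}\sin(2\pi x_1)$. Using
$\nabla\cdot K=0$, we compute
\begin{align*}
\frac{\dd}{\dd t}\Big|_{t=0}H(\mu_t|m_t)
&=-I(\mu_0|m_0)-\frac1{64}\int f\,(K\star f)\cdot\nabla\log m_0\\
&=-I(\mu_0|m_0)+\frac\Gamma{512}\int\frac{\sin^2(2\pi x_1)}{m_0}.
\end{align*}
This is positive for large $\Gamma$. We can then choose $t$, and afterwards
$p$, so that $H(\mu_t|m_t)>p'H(\mu_0|m_0)$.

Let $\mu^N_t$ be the law of the particles started from $\mu_0^{\otimes N}$. By
\eqref{eq:var}, superadditivity and data processing,
\[
\Ren^N_{p,t}\ge H(\mu^N_t|m_t^{\otimes N})-p'H(\mu^N_t|m^N_t)
\ge N\bigl(H(\mu^{N,1}_t|m_t)-p'H(\mu_0|m_0)\bigr).
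\]
Theorem~\ref{thm:ent} gives $\mu^{N,1}_t\to\mu_t$, and lower semicontinuity
finishes the proof.
\end{proof}

\subsection{The plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
\emph{Step 1: Regularization.}
Convolve $K$ with a radial mollifier supported in the disc of radius $\sigma$.
The result has the form $K^\sigma(z)=\kappa(|z|)K(z)$, with $0\le\kappa\le1$
and $\kappa(R)=1$ for $R\ge\sigma$. Let $\nu_s$ be the law of the particles
driven by $K^\sigma$ and started from $m^N_0$. Its marginals are smooth and
positive for $s>0$. We keep the true solution $m_s$ as the reference.

For two Fokker--Planck flows with bounded drifts and finite initial relative
entropy, the Fisher information is integrable in time, and the formula for the
derivative of the entropy holds as an upper bound in time-integrated form
\cite[Section~3]{LLF}. So \eqref{eq:dH} holds in that sense, with $K^\sigma$
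in place of $K$ and with $b^i=(K^\sigma-K)\star m_s(x^i)$. This form suffices
for Lemma~\ref{lem:avg} and Proposition~\ref{prop:ent}. Since
$\|K^\sigma-K\|_{L^1}\le C\sigma$, we have $\E\le CN\sigma^2$.

\emph{Step 2: Decomposition.}
Let $D_y$ be the disc of center $y$ and radius $R_y=1/(1+|y|)$, and set
\[
G(x,y)=K^\sigma(x-y)\,\mathbf 1_{D_y}(x)\frac{m_s(y)}{m_s(x)},\qquad
U(x,y)=K^\sigma(x-y)-G(x,y).
\]
For $x\in D_y$, \eqref{eq:plane} gives
\[
\bigl|\log\bigl(m_s(y)/m_s(x)\bigr)\bigr|\le2C_1(1+|y|)|x-y|\le2C_1 .
\]
Hence $|U(x,y)|\le C(1+|y|)$, both inside and outside $D_y$. By the Gaussian
bound on $m_s$, we get $\int\exp(|\bar U(x,y)|^2/C)\,m_s(\dd y)\le2$. For a
centered variable this implies \eqref{eq:U}, with $L=C$.

In polar coordinates $(R,\vartheta)$ around $y$,
\[
\int G(\cdot,y)\cdot f\nabla g\dd m_s
=\frac{\Gamma m_s(y)}{2\pi}\int_0^{R_y}\frac{\kappa(R)}R
\int_0^{2\pi}f\,\partial_\vartheta g\dd\vartheta\dd R .
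\]
We may subtract from $f$ its mean on each circle. Wirtinger's inequality then
bounds the inner integral by
$R^2\|\nabla f\|_{L^2(\dd\vartheta)}\|\nabla g\|_{L^2(\dd\vartheta)}$. Since
$m_s(y)\le e^{2C_1}m_s(x)$ on $D_y$, we obtain \eqref{eq:G} with
$\Lambda=|\Gamma|e^{2C_1}/(2\pi)$.

\emph{Step 3: Conclusion.}
The derivation of \eqref{eq:hier} from \eqref{eq:dH} used only \eqref{eq:G}
and \eqref{eq:U}. Proposition~\ref{prop:ent} with $\rho=r=0$ therefore gives
\[
H(\nu^k_t|m_t^{\otimes k})\le C(C_0+t)k^2/N^2+CN\sigma^2 .
\]
The regularized and the true particles coincide until two of them come within
distance $\sigma$. As there are no collisions \cite{Osada}, $\nu_t\to m^N_t$
when $\sigma\to0$. We conclude by lower semicontinuity.
\end{proof}

\section{Other technical results}\label{sec:tools}

We return to the smooth setting of Section~\ref{sec:proof} and prove
Proposition~\ref{prop:split}. We write $\|\cdot\|_q$ for the Lebesgue norms on
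$\T^d$ and put $\ell=2d$.

\subsection{Regularity of the mean field flow}

\begin{lem}\label{lem:reg}
In both cases $1/C\le m_s\le C$. Moreover $\|\nabla^2m_s\|_\ell\le C$ in the
finite case, and $\|\nabla^2m_s\|_\ell\le Ce^{-\lambda s}$ in the uniform
case.
\end{lem}

\begin{proof}
Let $v=K\star m$ and $\kappa=\|K_2\|_\infty$. Then
\[
\|v\|_\infty\le\kappa+C\|\nabla m\|_1,\qquad
\|\nabla\cdot v\|_\infty\le\kappa\|\nabla m\|_1,\qquad
\|\nabla v\|_\infty+\|\nabla(\nabla\cdot v)\|_\infty\le C\|\nabla^2m\|_1 .
\]
Since $K_1$ is divergence-free,
\[
\frac{\dd}{\dd s}\int m\log m\le-\frac12\int\frac{|\nabla m|^2}m
+\frac{\kappa^2}2\le-\frac12\|\nabla m\|_1^2+\frac{\kappa^2}2 .
\]
So $\int_0^T(\kappa+\|\nabla m\|_1)^2\dd s\le C$ in both cases. In particular
$\int_0^T\|\nabla\cdot v\|_\infty\dd s\le C$, and the maximum principle gives
the two bounds on $m$.

The equation reads $\partial_sm=\Delta m-F$ with
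$F=v\cdot\nabla m+m\nabla\cdot v$, and
\[
\|F\|_\ell\le C(\kappa+\|\nabla m\|_1)\|\nabla m\|_\ell,\qquad
\|\nabla F\|_\ell\le C(1+\|\nabla m\|_\ell)\|\nabla^2m\|_\ell .
\]
If $\partial_sw=\Delta w-\partial_\alpha f$, testing with $w^{\ell-1}$ gives
$\frac{\dd}{\dd s}\|w\|_\ell^2\le C\|f\|_\ell^2$. Apply this to the first
derivatives of $m$. Gr\"onwall's lemma gives $\|\nabla m\|_\ell\le C$ in both
cases. Applying it to the second derivatives gives
$y(s):=\|\nabla^2m_s\|_\ell\le Ce^{Cs}$, which settles the finite case.

In the uniform case $v$ is divergence-free, so
$\|m_s-1\|_2\le Ce^{-\lambda s}$. For $0<\tau\le1$ and $s\ge\tau$, Duhamel's
formula and the smoothing of the heat semigroup give
\[
y(s)\le C_\tau\|m_{s-\tau}-1\|_2
+C\int_{s-\tau}^s\frac{y(s')}{\sqrt{s-s'}}\dd s' .
\]
Fix $\tau$ with $2C\sqrt\tau e^{\lambda\tau}\le1/2$. For every finite $S$, the
quantity $y_S=\sup_{s\le S}e^{\lambda s}y(s)$ then satisfies
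$y_S\le C+y_S/2$. Hence $y_S\le C$.
\end{proof}

\subsection{Decomposition of the kernel}

We use the following consequence of the div-curl lemma \cite{CLMS} and of
$\mathcal H^1$--BMO duality \cite{FS}. For $\Omega\in\mathrm{BMO}(\R^d)$ and
$f,g\in C^\infty_c(\R^d)$,
\begin{equation}\label{eq:clms}
\Bigl|\int_{\R^d}\Omega\,(\partial_\beta f\,\partial_\alpha g
-\partial_\alpha f\,\partial_\beta g)\Bigr|
\le C_d\|\Omega\|_{\mathrm{BMO}}\|\nabla f\|_{L^2}\|\nabla g\|_{L^2}.
\end{equation}

\begin{lem}\label{lem:form}
Let $F=\nabla\cdot W+F_0$ be a smooth divergence-free field on $\T^d$. For all
smooth $f$ and $g$,
\[
\Bigl|\int_{\T^d}F\cdot f\nabla g\Bigr|
\le C_d\bigl(\|W\|_\infty+\|F_0\|_\infty\bigr)\|\nabla f\|_2\|\nabla g\|_2 .
\]
\end{lem}

\begin{proof}
Since $\nabla\cdot F=0$, we may assume that $f$ and $g$ have mean zero. The
mean of $F$ is that of $F_0$, and its contribution is controlled by
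Poincar\'e's inequality. So we may also assume $\int F=0$. Then
$F_\alpha=\sum_\beta\partial_\beta\Omega_{\beta\alpha}$ for the antisymmetric
matrix
\[
\Omega_{\beta\alpha}=\Delta^{-1}(\partial_\beta F_\alpha
-\partial_\alpha F_\beta).
\]
The operators $\Delta^{-1}\partial\partial$ map $L^\infty$ to BMO, and the
operators $\Delta^{-1}\partial$ are bounded on $L^\infty$. Thus the periodic
extension of $\Omega$ has BMO norm at most
$C_d(\|W\|_\infty+\|F_0\|_\infty)$.

Choose $\eta,\tilde\eta\in C_c^\infty(\R^d)$ such that the integer translates
of $\eta$ sum to $1$, and $\tilde\eta=1$ near the support of $\eta$. With
$\tilde f=\eta f$ and $\tilde g=\tilde\eta g$,
\[
\int_{\T^d}F\cdot f\nabla g=\int_{\R^d}F\cdot\tilde f\nabla\tilde g
=-\sum_{\beta<\alpha}\int_{\R^d}\Omega_{\beta\alpha}
(\partial_\beta\tilde f\,\partial_\alpha\tilde g
-\partial_\alpha\tilde f\,\partial_\beta\tilde g).
\]
Now apply \eqref{eq:clms} and Poincar\'e's inequality.
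\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Fix $s$ and $y$, and write $m=m_s$, $V^y=V(\cdot-y)$ and
$K_1^y=K_1(\cdot-y)$. The function $V^y:\nabla^2m$ has integral
$-\int K_1^y\cdot\nabla m=0$. We can therefore define a vector field $Q^y$ by
\[
Q^y_\beta=\sum_\alpha V^y_{\beta\alpha}\partial_\alpha m
-\partial_\beta\Delta^{-1}(V^y:\nabla^2m).
\]
It satisfies $\nabla\cdot Q^y=K_1^y\cdot\nabla m=\nabla\cdot(mK_1^y)$. Since
$\ell>d$, we also have $\|\nabla m\|_\infty\le C\|\nabla^2m\|_\ell$ and
$\|Q^y\|_\infty\le C\|\nabla^2m\|_\ell$. Set
\[
G(x,y)=K_1(x-y)-\frac{Q^y(x)}{m(x)},\qquad
U(x,y)=K_2(x-y)+\frac{Q^y(x)}{m(x)}.
\]
By Lemma~\ref{lem:reg}, $|U|\le L(s)$ with $L$ as in the statement.
Hoeffding's lemma then gives \eqref{eq:U}. The field
\[
mG(\cdot,y)=\nabla\cdot(mV^y)-(V^y)^\top\nabla m-Q^y
\]
is divergence-free. So Lemmas~\ref{lem:form} and \ref{lem:reg} give
\eqref{eq:G}.

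Finally, the uniform measure on $\T^d$ satisfies $I\ge2\lambda H$
\cite[Proposition~5.7.5]{BGL}. By the Holley--Stroock perturbation lemma and
tensorization \cite[Chapter~5]{BGL}, we may take
$\rho(s)=2\lambda\inf m_s/\sup m_s$. The stated properties of $\rho$ follow
from Lemma~\ref{lem:reg} and $\|m_s-1\|_\infty\le C\|\nabla^2m_s\|_\ell$.
\end{proof}

\end{document}
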